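# Correlations of all orders and phonon losses in sequential energy branching: exact results for the Fano factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random parking model of an impact ionization cascade, the Fano factor $F$ is a series in the correlations between the energies of secondary particles. Only the uncorrelated and nearest-neighbor terms have been evaluated exactly so far. We obtain every term, at every stage of the cascade, by reducing the problem to the normal modes of a string. The terms alternate strictly in sign, so successive truncations bound $F$ from below and from above. They decay exponentially, with a limiting ratio between $-0.216$ and $-0.208$ at jamming. We also solve the cascade in which ionization competes with the emission of phonons of an arbitrary spectrum, and find $F$ in quadratures. Under strong phonon emission $F$ tends to $2\ln2-1$, while the uncorrelated estimate tends to $\pi/2-1$. The error of the final-state model, always an underestimate without phonons, thus becomes an overestimate of 48%.

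## I. Introduction

A semiconductor gamma detector infers the energy $E$ of a photon from the number $N$ of electron-hole pairs it produces. The pairs are created in a cascade of impact ionizations, known as sequential energy branching. Their mean number is $E/\epsilon$, where $\epsilon$ is the energy spent per pair. Their spread limits the resolution and is measured by the Fano factor [1],

$$F=\frac{\langle\delta N^2\rangle}{\langle N\rangle}.\tag{1}$$

The simplest estimates of $F$ come from final-state models, which treat the energies spent on different pairs as independent [2–4]. Cascade models avoid this assumption, but with phonon emission they are usually evaluated by numerical recursion or simulation [5–7].

Subashiev and Luryi [8] tested the final-state approach on Rényi's random parking problem (RPP) [9], where $F$ is known exactly [10–12]. At jamming $F=0.0510387\ldots$, whereas they found an uncorrelated estimate of $0.0439766$. Using the two-gap distribution of Rintoul, Torquato and Tarjus [13], they obtained a nearest-neighbor correction of $0.007685$. They observed numerically that the estimates without and with this correction lie on opposite sides of $F$. For second neighbors they used a factorization Ansatz, which moved the result away from the exact value. Phonon emission was represented only by stopping the cascade at a finite time.

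Later work on one-dimensional parking has treated large deviations of the number of cars [14], the single-gap distribution [15], and the mean and variance for nonuniform deposition [16]. To our knowledge, the distant-gap correlations have not been calculated, and the bounds observed in Ref. [8] have not been proved.

This paper goes further in three respects. First, we find the joint distribution of any number of consecutive gaps at any time, Eq. (7).

Second, we obtain all the correlation terms, Eq. (16), and prove that they alternate in sign and decay exponentially. The two bounds of Ref. [8] become the first members of an infinite nested sequence, Eq. (18).

Third, we include phonon emission as a competing random process and find the exact Fano factor, Eq. (26). In this case the final-state estimate need not be a lower bound.

## II. Statistical approach

We measure energies in units of the bandgap, which in the RPP is also the ionization threshold. A carrier of kinetic energy $x>1$ ionizes at the rate $x-1$, and the remaining energy $x-1$ is divided uniformly between two carriers. Equivalently, cars of unit length arrive on a line at unit rate per unit length and park wherever they fit. The gaps $x_i$ between them are the kinetic energies. The process stops at a time $t$, with $0<t\le\infty$. The case $t=\infty$ is the jamming limit, where $1/t$ is read as zero.

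Let $\rho$ be the density of cars. The energy spent on one pair is $E_i=1+x_i$, with mean $\epsilon=1/\rho$. The expansion of Ref. [8] is

$$F=F_{unc}+\sum_{n\ge1}\delta F_n,\qquad F_{unc}=\frac{\langle E_i^2\rangle-\epsilon^2}{\epsilon^2},\qquad \delta F_n=2\,\frac{\langle E_iE_{i+n}\rangle-\epsilon^2}{\epsilon^2}.\tag{2}$$

The averages refer to a typical gap on the infinite line. We write $F_n=F_{unc}+\delta F_1+\dots+\delta F_n$ for the partial sums, so that $F_0=F_{unc}$ is the final-state estimate.

We shall use the functions

$$v(s)=\frac{1-e^{-s}}{s},\quad I(s)=-v'(s),\quad \varphi(s)=e^{-\int_0^s v},\quad A(s)=e^{-s}\,\frac{e^{-s}+s-1}{s^2}.\tag{3}$$

All four are positive, and direct calculation gives

$$\varphi'=-v\varphi,\qquad (s\varphi)'=e^{-s}\varphi,\qquad A=v^2-I=e^{-s}(v-I)=e^{-s}\frac{1-v}{s}.\tag{4}$$

At large $s$, $s\varphi\to e^{-\gamma}$, where $\gamma$ is Euler's constant.

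Two known results will be needed. The density of cars at time $t$ is [9,17]

$$\rho=\int_0^t\varphi^2\,ds,\tag{5}$$

and the exact Fano factor [10,12], in the form given in Ref. [8], is

$$F=2\rho-1+2\varphi(t)^2-\frac2\rho\int_0^t\frac{\tilde\rho^{\,2}A}{\varphi^2}\,ds,\qquad \tilde\rho(s)=\int_s^t\varphi^2 .\tag{6}$$

In Appendix B we sum the series (2) and recover Eq. (6). The validity of the expansion therefore does not have to be assumed.

## III. Kinetic approach

### A. Many-gap distribution

The rate equations for several gaps grow rapidly in complexity. We avoid them by keeping the arrival time of each car as a variable. Weighting a configuration by the space-time region that its particles block is an idea used by Huber and Wolpert [18] for hard-core processes. In one dimension it combines with the familiar shielding property [17] to give a product formula. A related arrival-time construction on a lattice appears in Ref. [19].

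The parking attempts form a Poisson process of unit intensity in position and time. Add to it $n+1$ attempts with times $s_0,\dots,s_n$ and centers $y_0<\dots<y_n$, where $y_j-y_{j-1}=1+x_j$. By the Mecke formula [20], the density of this configuration of consecutive cars equals the probability that the added attempts succeed and that no car parks between them.

This event occurs if and only if three conditions hold:

1. Every attempt between $y_{j-1}$ and $y_j$ overlaps one of these two cars and arrives later than that car.
2. The process built only from the attempts to the left of $y_0$ puts no center in $(y_0-1,y_0)$ before the time $s_0$.
3. The mirror condition holds to the right of $y_n$.

To see the necessity, note that an interior attempt can be blocked only by the two cars that enclose it. Also, nothing to the right of $y_0$ affects the left half-line before $s_0$. The sufficiency follows by examining the attempts in $[y_0,y_n]$ in their order of arrival.

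The three conditions concern disjoint regions and are therefore independent. The probability of condition 2 depends only on $s_0$. Taking $n=0$ and comparing with Eq. (5) shows that it equals $\varphi(s_0)$.

Condition 1 requires a space-time region to be free of attempts. Consider a gap $x$ between cars that arrived at $s$ and $s'$. If $x<1$, a stretch $x$ is blocked by each car alone and a stretch $1-x$ by both. The area of the region is then $xs+xs'+(1-x)\min(s,s')$. If $x>1$, the area is $s+s'+(x-1)t$. The joint density per unit length is thus

$$G_n=\varphi(s_0)\prod_{j=1}^nW(s_{j-1},s_j;x_j)\;\varphi(s_n),\tag{7}$$

$$W(s,s';x)=\begin{cases}e^{-\min(s,s')-x\max(s,s')},&x<1,\\ e^{-s-s'-(x-1)t},&x>1.\end{cases}\tag{8}$$

Integration over $0<s_j<t$ gives the distribution of $n$ consecutive gaps. For example, at jamming Eqs. (4) and (7) give

$$G(x,x')=\int_0^\infty h_x(s)\,h_{x'}(s)\,ds,\qquad h_x(s)=s\varphi(s)e^{-xs}+e^{-s}\!\int_s^\infty\!\varphi(y)e^{-xy}dy .$$

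Multiplied out, this is the two-gap result of Ref. [13].

Integrating out a gap produces the symmetric kernel

$$K(s,s')=\int_0^\infty W\,dx=e^{-\min(s,s')}\,v_t\big(\max(s,s')\big),\qquad v_t(s)=v(s)+\frac{e^{-s}}t .\tag{9}$$

We regard it as an operator on $L^2(0,t)$, with scalar product $(\cdot,\cdot)$. From Eq. (4),

$$\int_0^se^{-y}\varphi\,dy=s\varphi,\qquad \int_s^tv_t\varphi\,dy=\Big(1-\frac st\Big)\varphi,\qquad sv_t+\Big(1-\frac st\Big)e^{-s}=1 .\tag{10}$$

It follows that $K\varphi=\varphi$.

The arrival times of consecutive cars thus form a reversible Markov chain, with stationary density $\varphi^2/\rho$ and transition density $K(s,s')\varphi(s')/\varphi(s)$. Given these times, the gaps are independent. The general link between transfer operators and Markov renewal processes is discussed in Ref. [21].

### B. Correlation effects of all orders

Let $m(s)$ be the mean gap on one side of a car that arrived at time $s$,

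$$\varphi(s)m(s)=\int_0^tds'\int_0^\infty dx\;xW(s,s';x)\,\varphi(s').$$

The function $a=\varphi\,(m-\langle x\rangle)$ is orthogonal to $\varphi$. Equations (2) and (7) give

$$\delta F_n=2\rho\,(a,K^{n-1}a).\tag{11}$$

The kernel $K$ is square integrable, also for $t=\infty$, so it has a complete orthonormal set of eigenfunctions. We now determine its spectrum.

For a function $\psi$, put

$$U=\int_0^se^{-y}\psi\,dy,\qquad V=\int_s^tv_t\psi\,dy,\qquad \chi=sV-\Big(1-\frac st\Big)U,$$

so that $K\psi=v_tU+e^{-s}V$. Let $D=d/ds+v$, that is, $D\psi=\varphi\,(\psi/\varphi)'$. Equation (4) gives $Dv_t=(1-s/t)A$ and $De^{-s}=-sA$. Equation (10) gives $\chi'=V+U/t-\psi$. Hence

$$DK\psi=-A\chi,\qquad \chi''=-D\psi .\tag{12}$$

Zero is not an eigenvalue. If $K\psi=0$, the first of Eqs. (12) gives $\chi=0$. These are two linear equations for $U$ and $V$, with unit determinant by Eq. (10), so $\psi=0$.

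Every eigenfunction is therefore smooth, and for $t=\infty$ it vanishes at infinity. Let $K\psi=-\mu\psi$, with $\psi$ not proportional to $\varphi$. By Eq. (12), $\chi$ is then a nonzero solution of

$$-\mu\chi''=A(s)\chi,\qquad \chi(0)=\chi(t)=0 .\tag{13}$$

At jamming the last condition is replaced by $\chi'(\infty)=0$. This is the equation for the normal modes of a string of mass density $A$. The relation between kernels of the form (9) and strings is classical [22]. Multiplying by $\chi$ and integrating, we find

$$\mu=\frac{\int_0^tA\chi^2ds}{\int_0^t\chi'^2ds}>0 .\tag{14}$$

Thus all eigenvalues of $K$, other than the simple eigenvalue 1, are negative.

Conversely, every mode $\chi$ of the string gives an eigenfunction. Take $\psi_0=\varphi\int_0^sA\chi/(\mu\varphi)$. Its associated function has the same second derivative and boundary conditions as $\chi$, and so equals $\chi$. Equation (12) then gives $D(K+\mu)\psi_0=0$, or $(K+\mu)\psi_0=c\varphi$. The eigenfunction is $\psi_0-c\varphi/(1+\mu)$.

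The eigenvalues $\mu_1>\mu_2>\dots>0$ of the string are simple. The largest is the maximum of the quotient (14), and its mode $\chi_1$ has no nodes. A trial function can be extended by zero, so $\mu_1$ does not decrease with $t$.

At jamming we can bound $\mu_1$ in closed form. An upper bound follows from

$$1+\sum_k\mu_k^2=\iint K^2=\int_0^\infty(1-e^{-2s})\,v^2ds=6\ln3-8\ln2 .$$

A lower bound follows from the trial function $1-e^{-s}$ and the integral

$$\hat A(p)=\int_0^\infty Ae^{-ps}ds=(p+2)\ln\frac{p+2}{p+1}-1 .$$

Together they give

$$0.208<32\ln2-20\ln3\le\mu_1(\infty)\le\sqrt{6\ln3-8\ln2-1}<0.216 .\tag{15}$$

The upper bound holds for every $t$.

We now expand $a$ in the normalized eigenfunctions $\psi_k$. Equation (11) becomes

$$\boxed{\;\delta F_n=(-1)^{n-1}\sum_{k\ge1}c_k\,\mu_k^{\,n-1},\qquad c_k=2\rho\,(a,\psi_k)^2\ge0 .\;}\tag{16}$$

The leading weight $c_1$ does not vanish. The ratio $\psi_1/\varphi$ is strictly monotonic, because $D\psi_1=A\chi_1/\mu_1$ has one sign. The function $m$ is strictly decreasing, as shown in Appendix A. The product $(a,\psi_1)/\rho$ is the covariance of these two functions under the density $\varphi^2/\rho$, and is therefore nonzero. Consequently

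$$(-1)^{n-1}\delta F_n>0,\qquad \delta F_n\sim c_1(-\mu_1)^{n-1}\quad(n\to\infty).\tag{17}$$

Summing the tail of the series gives $F-F_n=(-1)^n\sum_kc_k\mu_k^n/(1+\mu_k)$. Hence, for every $0<t\le\infty$,

$$\boxed{\;F_{unc}<F_2<F_4<\dots<F<\dots<F_3<F_1 .\;}\tag{18}$$

The same expression and Eq. (15) control the errors uniformly in time:

$$|F-F_n|\le0.216^{\,n}\,(F-F_{unc}),\qquad 0.82\,\delta F_1<F-F_{unc}<\delta F_1 .\tag{19}$$

### C. Competition with phonon emission

We call a carrier active if $x>1$. Let each active carrier, in addition to ionizing, emit phonons of energy in $d\omega$ at the rate $\nu(d\omega)$. The spectrum is arbitrary, provided that $0<\omega\le1$ and that the total rate $\Gamma$ is finite. The rate does not depend on the carrier energy. The cascade runs until no active carrier remains. Define

$$\Phi(s)=\int(1-e^{-s\omega})\,\nu(d\omega),\quad \Psi(s)=\int_0^s\Phi,\quad f=\varphi^2e^{-\Psi},\quad R(s)=\int_s^\infty f,\quad \rho=R(0).\tag{20}$$

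For a single optical phonon, for instance, $\Psi=\Gamma\,[s-(1-e^{-\omega s})/\omega]$.

We use the Laplace method developed for parking without losses [9,11,23]. Let $N$ be the number of ionizations in the cascade started by a carrier of energy $x=1+u$, and let $Q(x)=\langle e^{\theta N}\rangle$. Then $Q=1$ for $x\le1$. For $u>0$, conditioning on the first event gives

$$uQ(x)+\int\nu(d\omega)\,[Q(x)-Q(x-\omega)]=e^\theta\int_0^uQ(y)\,Q(u-y)\,dy .\tag{21}$$

The transform $q(p)=\int_0^\infty e^{-pu}[Q(1+u)-1]\,du$ therefore obeys

$$p^{-2}-q'+\Phi q=e^\theta\left(p^{-1}+e^{-p}q\right)^2 .\tag{22}$$

Write $q=\theta q_1+\theta^2q_2/2+\dots$, where $q_k$ is the transform of $\langle N^k\rangle$. Since $(\ln p^2f)'=2e^{-p}/p-\Phi$, the first two orders are

$$(p^2fq_k)'=-p^2fS_k,\qquad S_1=\frac1{p^2},\qquad S_2=\frac1{p^2}+\frac{4e^{-p}q_1}{p}+2e^{-2p}q_1^2 .\tag{23}$$

Both transforms vanish as $p\to\infty$, so $q_1=R/(p^2f)$. To integrate the second equation we use the identity

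$$\frac{4e^{-s}R}{s}+\frac{2e^{-2s}R^2}{s^2f}=-2\left(\frac{e^{-s}R^2}{sf}\right)'-\frac{2R^2}{f}\left(A-\frac{e^{-s}\Phi}{s}\right),$$

which follows from $R'=-f$ and $f'=-(2v+\Phi)f$. The result is

$$p^2fq_2=R+\frac{2e^{-p}R^2}{pf}-2J(p),\qquad J(p)=\int_p^\infty\frac{R^2}{f}\left(A-\frac{e^{-s}\Phi}{s}\right)ds .\tag{24}$$

The only singularity of $q_1$ and $q_2$ is a pole at $p=0$. There $f=1-2p+O(p^2)$ and $R=\rho-p+O(p^2)$, so

$$q_1=\frac\rho{p^2}+\frac{2\rho-1}p+O(1),\qquad q_2=\frac{2\rho^2}{p^3}+\frac{6\rho^2-3\rho-2J(0)}{p^2}+O(p^{-1}).$$

Appendix C shows that this pole determines the moments up to exponentially small terms. Hence

$$\langle N\rangle=\rho u+2\rho-1+O(e^{-u}),\qquad \langle\delta N^2\rangle=\left[2\rho^2-\rho-2J(0)\right]u+O(1).\tag{25}$$

The pair excitation energy and the Fano factor are therefore

$$\boxed{\;\frac1\epsilon=\rho=\int_0^\infty\varphi^2e^{-\Psi}ds,\qquad F=2\rho-1-\frac2\rho\int_0^\infty\frac{R^2}{f}\left(A-\frac{e^{-s}\Phi}{s}\right)ds .\;}\tag{26}$$

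For $\nu=0$ this reduces to Eq. (6) at jamming.

The flat spectrum $\nu(d\omega)=g\,d\omega$ gives elementary examples. Here $f=e^{-gs}\varphi^{2-g}$, and the bracket in Eq. (26) equals $(1-g)A$. At $g=1$ we find $\rho=e^{-\gamma}$ and $F=2e^{-\gamma}-1\approx0.123$. At $g=2$ we find $\rho=1/2$ and $F=\hat A(2)=4\ln(4/3)-1\approx0.151$.

Next consider strong emission. Keep the shape of the spectrum fixed and let the loss rate $\kappa=\int\omega\,\nu(d\omega)$ grow. With $s=z/\sqrt\kappa$, we have $f\to e^{-z^2/2}$ and $\Phi/(\kappa s)\to1$, so that $\rho\sqrt\kappa\to\sqrt{\pi/2}$. The term containing $A$ disappears. The passage to the limit is justified in Appendix C and gives

$$F\to-1+2\sqrt{\frac2\pi}\int_0^\infty e^{z^2/2}\left(\int_z^\infty e^{-y^2/2}dy\right)^2dz .$$

In polar coordinates the squared integral equals $2\int_0^{\pi/4}\exp[-z^2/(2\sin^2\alpha)]\,d\alpha$. Integrating over $z$ first, we obtain

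$$F\to-1+4\int_0^{\pi/4}\tan\alpha\,d\alpha=2\ln2-1\approx0.386\tag{27}$$

for every shape of the spectrum. In this limit the cascade becomes the one-dimensional nucleation and growth model, whose number fluctuations were studied by Quine and Robinson [24]. We claim no novelty for the limiting constant itself. Equation (26) supplies the whole crossover from parking to that model.

### D. Final-state estimate with phonons

To apply the final-state model we must assign the losses to individual pairs. At each ionization, let one of the two outgoing carriers, chosen at random, keep the label of the parent. Let $E_i$ be the bandgap plus all the energy that carrier $i$ gives to the lattice, including its residual energy below threshold. Then $E=\sum E_i$ exactly, and $F_{unc}$ is defined by Eq. (2). Without phonons this is the earlier definition.

Give the primary carrier an excess energy $u$ with density $pe^{-pu}$, and start the clock at $s=p$. Conditionally on the sequence of events, the excess energies of the active carriers at time $s$ are then independent, with density $se^{-su}$. Each elementary step preserves this form:

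- The absence of ionization during $ds$ multiplies the weight by $e^{-u\,ds}$.
- A phonon that leaves the carrier active shifts $u$, which multiplies the weight by the constant $e^{-s\omega}$.
- An ionization with outgoing energies $y$ and $y'$ has weight $(ds/s)\,s^2e^{-s(y+y')}\,dy\,dy'$.

An active carrier thus ionizes at the rate $1/s$, and each outgoing carrier is active with probability $e^{-s}$. It emits phonons while staying active at the rate $e^{-s\omega}\nu(d\omega)$. It becomes inactive at the total rate $v+\Phi$.

The mean number of active carriers consequently grows at the relative rate $1/s-2v-\Phi$, and is proportional to $sf(s)$. In the limit $p\to0$ of large initial energy (Appendix C), the birth time $\tau$ of a carrier has density $f(\tau)/\rho$. The joint density for birth at $\tau$ in the active state and deactivation at $\sigma>\tau$ is

$$\frac{f(\tau)}\rho\,e^{-\tau}\,[v(\sigma)+\Phi(\sigma)]\exp\left[-\int_\tau^\sigma(v+\Phi)\,ds\right].\tag{28}$$

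Given $\tau$ and $\sigma$, the phonons emitted in between form a Poisson process. Their total energy has mean $\Phi(\sigma)-\Phi(\tau)$. Its variance does not exceed this mean, because $\omega\le1$. The rest of $E_i$ is at most 3.

Now let $\kappa\to\infty$. The density of $z_1=\tau\sqrt\kappa$ and $z_2=\sigma\sqrt\kappa$ tends to $\sqrt{2/\pi}\;z_2e^{-z_2^2/2}$ on $0<z_1<z_2$, and $E_i/\sqrt\kappa$ tends to $z_2-z_1$. Elementary integration gives $\langle E_i\rangle^2/\kappa\to2/\pi$ and $\langle E_i^2\rangle/\kappa\to1$. Therefore

$$F_{unc}\to\frac\pi2-1\approx0.571,\tag{29}$$

which exceeds the exact limit (27) by 48%.

## IV. Discussion

Equation (16) fixes the second-neighbor term within narrow limits. Since $F_1-F=\sum c_k\mu_k/(1+\mu_k)$, we have

$$F_1-F<-\delta F_2\le(1+\mu_1)(F_1-F).\tag{30}$$

The three values from Ref. [8] quoted in the Introduction give $F_1=0.05166$ and $F_1-F\approx6.2\times10^{-4}$. (The sum is printed there as $0.05208$, which differs from the sum of its stated parts.) With these inputs, $\delta F_2$ at jamming lies between $-8\times10^{-4}$ and $-6\times10^{-4}$.

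The factorization Ansatz of Ref. [8] gave $+1.1\times10^{-3}$, and it could not have given the correct sign. It treats the gaps themselves as a reversible Markov chain. The second-neighbor covariance is then the variance of $\langle x_{i+1}\,|\,x_i\rangle$, which is never negative. The variable that actually separates the two sides of a car is its arrival time.

This also explains the positive sign of $\delta F_1$. Reference [8] raised the question of why the division of a parent gap, which pairs a small part with a large one, does not make this term negative. At a given time the parent gap is exponentially distributed, and its two parts are exactly independent. Only the randomness of the time itself remains, and $\delta F_1=2\rho^2\,\mathrm{Var}\,m$. A car that arrives late tends to have small gaps on both sides.

The alternation has a similar origin. If $\psi/\varphi$ increases, Eq. (12) makes $\chi$ concave and positive, so $K\psi/\varphi$ decreases. In other words, later cars have earlier neighbors. The resulting decay (17) with neighbor number is exponential, although the density correlations of the same system decay faster than any exponential in the distance [12].

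The results with phonons show that stopping the cascade at a finite time does not reproduce the effect of real losses. By Eq. (18), stopping always leaves $F>F_{unc}$. By Eqs. (27) and (29), sufficiently strong emission gives $F<F_{unc}$. Moreover, the statistics do not become Poissonian, even though the yield $\rho$ tends to zero. The ionization rate grows with energy, so carriers well above $\sqrt\kappa$ still branch before they lose much energy.

These conclusions rest on the assumptions of the model: a narrow valence band, a constant density of states, a threshold equal to the bandgap, and an energy-independent emission rate. With phonons we have calculated $F$ but not the individual terms $\delta F_n$. The value (29) refers to the assignment of losses made in Sec. III D, whereas Eq. (26) is independent of that choice.

## V. Conclusions

We have obtained the gap correlations of the random parking model to all orders and at all times. They are governed by the modes of a string whose mass density is the function $A$ that appears in the exact Fano factor. The correlation series alternates strictly, its partial sums bracket $F$, and each further neighbor reduces the error by a factor of more than 4.6.

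The model remains exactly soluble when phonon emission competes with ionization. Equation (26) gives the pair excitation energy and the Fano factor for any phonon spectrum below the bandgap. It shows that a final-state estimate, even with the exact one-particle distribution, can err in either direction.

## Appendix A: Monotonicity of the conditional mean gap

Let $\partial=\partial_s+\partial_{s'}+\partial_t$. Equation (8) gives $(1+x)W=-\partial W$. Hence the kernel $L=\int(1+x)W\,dx$ equals $-\partial K$.

Put $b=L\varphi=(1+m)\varphi$ and $w=v\varphi$. We integrate by parts in $s'$, using $K(s,0)=v_t(s)$ and $K(s,t)=e^{-s}/t$. The boundary term at $s'=t$ cancels the term from $\partial_t$, and

$$b=(1-K)w+v_t .\tag{A1}$$

Applying $D$ and using Eq. (12) with $Dw=-I\varphi$, we get

$$\varphi m'=-I\varphi+A\eta_t,\qquad \eta_t''=I\varphi,\qquad \eta_t(0)=1,\quad\eta_t(t)=0 .\tag{A2}$$

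At jamming the last condition becomes $\eta_\infty'(\infty)=0$. Using $sI=v-e^{-s}$, one checks that

$$\eta_\infty=\varphi\,(1+s-sB),\qquad B(s)=\frac1{\varphi(s)}\int_s^\infty I\varphi .$$

This function decreases to $e^{-\gamma}$, so it is positive. The difference $\eta_t-\eta_\infty$ is linear, zero at $s=0$ and negative at $s=t$. It is therefore enough to prove $m'<0$ at jamming.

From Eq. (4) and the identity $(1+e^s)I=v+2(\sinh s-s)/s^2$,

$$e^sm'=(1-v)(1-B)-\frac{2(\sinh s-s)}{s^2}.\tag{A3}$$

The subtracted term exceeds $s/3$.

To bound the first term, note that $2I-v^2=2e^{-s}(\sinh s-s)/s^2\ge0$. Thus $\varphi/v^2$ increases, and

$$B\ge v^{-2}\int_s^\infty(-v')\,v^2=\frac v3 .$$

Jensen's inequality gives $v=\int_0^1e^{-xs}dx\ge e^{-s/2}$. Therefore

$$3(1-v)(1-B)\le(1-v)(3-v)\le(1-e^{-s/2})(3-e^{-s/2})\le s .$$

The last step holds because the product vanishes at $s=0$ and has derivative $1-(1-e^{-s/2})^2\le1$. Hence $m'<0$ for all $s>0$.

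## Appendix B: Summation of the correlation series

By Eqs. (11) and (15), the series (2) converges to a value $F^*$ given by

$$\frac{F^*}\rho=\rho\langle E_i^2\rangle-\frac1\rho+2\big(a,(1-K)^{-1}a\big),\tag{B1}$$

where the inverse acts on functions orthogonal to $\varphi$.

The first term equals $-(\varphi,(\partial L)\varphi)$. We integrate by parts and use $b(t)=(1+1/t)\varphi(t)$. The terms at the upper limit again cancel the one from $\partial_t$, leaving

$$\rho\langle E_i^2\rangle=2b(0)-2(w,b),\qquad b(0)=2+\frac1t-(v_t,w).$$

By Eq. (A1), $a=(1-K)w+d$, where $d=v_t-\varphi/\rho$ is orthogonal to $\varphi$. Also $2(w,\varphi)=1-\varphi(t)^2$. On substitution in Eq. (B1), all other terms containing $w$ cancel:

$$\frac{F^*}\rho=4+\frac2t-\frac{3-2\varphi(t)^2}\rho+2(d,\psi),\qquad \psi=(1-K)^{-1}d .\tag{B2}$$

Here $(d,\psi)=(v_t,\psi)=(K\psi)(0)=\psi(0)-1-1/t+1/\rho$.

To find $\psi(0)$, apply $D$ to $(1-K)\psi=d$. By Eq. (12), the function $Y=1-s/t-\chi$ satisfies $Y''=D\psi=AY$. The boundary conditions are $Y(0)=1$ and $Y(t)=0$, or $Y'(\infty)=0$ at jamming. Since $A>0$ the solution is unique, and Eq. (4) shows that it is $Y=\tilde\rho/(\rho\varphi)$.

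Thus $(\psi/\varphi)'=A\tilde\rho/(\rho\varphi^2)$. The condition $(\psi,\varphi)=0$ then gives

$$\psi(0)=-\frac1{\rho^2}\int_0^t\frac{\tilde\rho^{\,2}A}{\varphi^2}\,ds .$$

Substituting in Eq. (B2), we recover Eq. (6). Hence $F^*=F$.

## Appendix C: Limits of large energy and strong emission

*Inversion of the transforms.* The case $\Gamma=0$ is classical [11], so let $\Gamma>0$. The functions $f$, $1/f$, $R$ and $J$ are entire. The transforms $q_1$ and $q_2$ therefore continue to the whole plane, with a single pole at $p=0$. Integrating Eq. (23) along a horizontal ray gives

$$q_k(p)=\int_0^\infty dr\,S_k(p+r)\exp\left[-\int_p^{p+r}\left(\Phi(\zeta)-\frac{2e^{-\zeta}}\zeta\right)d\zeta\right].$$

As $\mathrm{Re}\,\zeta\to\infty$, $\Phi(\zeta)\to\Gamma$ uniformly in $\mathrm{Im}\,\zeta$. In the region $\mathrm{Re}\,p\ge-1$, $|\mathrm{Im}\,p|\ge1$, the exponential is thus bounded by $Ce^{-\Gamma r/2}$. It follows first for $q_1$, and then for $q_2$, that $q_k=O(|\mathrm{Im}\,p|^{-2})$ there. The inversion contour can be moved to $\mathrm{Re}\,p=-1$, which proves Eq. (25).

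*Fixed initial energy in Sec. III D.* A carrier with energy in $(2^k,2^{k+1}]$ falls below $2^k$ at a rate of at least $2^k-1$. Its time above the energy 2 therefore has moments bounded uniformly in its initial energy. The same is then true of $\langle E_i^2\rangle$.

Let $T(u)$ be the mean of $\sum E_i^2$ over the created carriers. The preceding bound gives $T=O(u)$. Conditioning on the first event then gives $uT(u)=2\int_0^{u-1}T+O(u)$.

The limit $p\to0$ in Sec. III D states that the transform of $T$ behaves as $\rho\langle E_i^2\rangle/p^2$. By Karamata's theorem [25], $\int_0^uT\sim\rho\langle E_i^2\rangle u^2/2$. Hence $T\sim\rho\langle E_i^2\rangle u$, so a fixed large initial energy gives the same $F_{unc}$.

*Strong emission.* For $\omega\le1$ we have $\kappa(1-e^{-s})\le\Phi(s)\le\kappa s$. For $\kappa\ge1$ this gives $\Psi(z/\sqrt\kappa)\ge z-1$. Since $\Psi$ is convex and $\varphi$ decreases,

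$$\frac{R(s)}{f(s)}\le\int_0^\infty e^{-\Psi}ds\le\frac e{\sqrt\kappa}.$$

The rescaled integrands in Eq. (26) are thus bounded by $Ce^{-z}$, and the rescaled density (28) by $C(1+z_2)e^{-z_2}$. Dominated convergence justifies Eqs. (27) and (29).
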